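\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}
\newcommand{\HH}{\mathcal H}
\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IT}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ubd}{\overline{\dim}_B}
\newcommand{\step}[2]{\smallskip\noindent{\bf Step #1: #2.}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Realizing compact spaces as Euclidean fractals]{Realizing compact spaces as Euclidean fractals:\\ optimal bounds and a counterexample}
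\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A {\em metric fractal} is a compact metric space covered by its images under finitely many contracting self-maps. Banakh, Nowak and Strobin showed that a finite-dimensional compact metrizable space with an open uncountable zero-dimensional subspace is homeomorphic to a fractal in some Euclidean space. We prove that
\begin{itemize}
\item every compact set $X\subset\IR^d$ with uncountably many one-point components is homeomorphic to the attractor of two contractions of the same space $\IR^d$;
\item with $m\ge2$ contractions, any Lipschitz constant $\lambda\in(m^{-1/\dim X},1)$ can be achieved, and this range is optimal;
\item if $\dim X>0$, the hypothesis on components is necessary for the existence of a fractal structure whose maps are constant on components.
\end{itemize}
We also show that being a metric fractal is not enough: there is a one-dimensional metric fractal that is not homeomorphic to any metric fractal with the doubling property, and hence to any fractal in a Euclidean space. This solves a problem of Banakh, Nowak and Strobin in the negative.
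\end{abstract}
\maketitle

\section{Preliminaries}\label{s:pre}

This paper deals with the problem of recognizing the compact spaces that are homeomorphic to attractors of iterated function systems in Euclidean spaces. Our terminology follows \cite{BNS}.

The least Lipschitz constant of a map $f$ is denoted by $\Lip(f)$. A self-map $f$ is {\em contracting} if $\Lip(f)<1$, and {\em $\lambda$-contracting} if $\Lip(f)\le\lambda<1$. A {\em metric fractal} is a non-empty compact metric space $X$ together with a finite family $\F$ of contracting self-maps such that $X=\bigcup_{f\in\F}f(X)$. We write $\F^{\circ k}$ for the family of compositions of $k$ members of $\F$. If $X\subset\IR^d$ carries the Euclidean metric, we speak of a {\em fractal in $\IR^d$}. By Kirszbraun's theorem \cite[2.10.43]{Fed}, each $f\in\F$ then extends to a self-map of $\IR^d$ with the same Lipschitz constant, and $X$ is the attractor of the extended system.

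A pseudometric space is {\em $D$-doubling} if each of its bounded subsets $S$ is covered by at most $D$ sets of diameter $\le\frac12\diam S$. It has the {\em doubling property} if it is $D$-doubling for some $D$. All subsets of Euclidean spaces have this property. A connected component is {\em degenerate} if it is a singleton.

Duvall and Husch \cite{DH} proved that the disjoint union of a finite-dimensional compact metrizable space and a Cantor set is homeomorphic to a fractal in a Euclidean space. Zero-dimensional spaces were treated in \cite{BNS0}, \cite{DS} and \cite[\S7]{BNS}; the uncountable ones can be realized by two arbitrarily strong contractions of the line. The closest predecessor of our work is the main theorem of Banakh, Nowak and Strobin \cite[Theorem 8.1]{BNS}: {\em a finite-dimensional compact metrizable space having an open uncountable zero-dimensional subspace is homeomorphic to a fractal in a Euclidean space}. Their proof builds four self-maps with a doubling Kameyama metric, and then applies Assouad's embedding theorem and passes to an iterate of the system. So the Euclidean dimension and the final number of contractions are left unspecified.

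Our first main result, Theorem~\ref{t:main}, weakens the hypothesis and makes the parameters optimal. It says that {\em a compact set $X\subset\IR^d$ with uncountably many degenerate components is homeomorphic to the attractor of $m$ $\lambda$-contracting self-maps of $\IR^d$ whenever $m\ge2$ and $m^{-1/\dim X}<\lambda<1$}. Every point of an open zero-dimensional subspace is a degenerate component, so the spaces of \cite{DH} and \cite{BNS} are covered. The new hypothesis is strictly weaker: consider the Cantor set with a closed segment added in the middle of each gap. As in \cite{BNS}, our maps are constant on components, and Theorem~\ref{t:char} shows that for such maps the hypothesis is necessary when $\dim X>0$. We do not use Kameyama metrics and make no claim about them.

The most one could hope for is that no hypothesis is needed, in the sense that every metric fractal is homeomorphic to a Euclidean one. Problem 4.3 of \cite{BNS} asks whether every metric fractal is homeomorphic to a metric fractal with the doubling property, and by \cite[Theorem 4.1]{BNS} this is the same question. Our second main result, Theorem~\ref{t:counter}, gives a negative answer. Its proof, in Sections~\ref{s:two} and \ref{s:counter}, is independent of Sections~\ref{s:small}--\ref{s:main}.

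We denote by $\dim$, $\dim_H$ and $\ubd$ the topological, Hausdorff and upper box dimensions, and by $\HH^s$ the Hausdorff measure. We shall use Szpilrajn's theorem \cite[Ch.~VII]{HW}: if $\dim X\ge n$, then $\HH^n(X)>0$. We put $\w=\{0,1,2,\dots\}$ and write $|u|$ for the length of a finite word $u$.

\section{Re-embedding compact sets with small box dimension}\label{s:small}

Let $0<s\le d$. We call a non-empty compact set $Y\subset\IR^d$ {\em $s$-small} if $\ubd\partial Y<s$ and, in case $s<d$, also $Y=\partial Y$. Non-empty clopen subsets of an $s$-small set are $s$-small.

For $n<d$, the Menger compactum $M^d_n$ consists of the points of $[0,1]^d$ whose coordinates have ternary expansions such that, at each position, at most $n$ of the $d$ digits are equal to $1$. By a theorem of \v Stan'ko \cite{St1}, \cite{St2}, {\em every compact subset of $\IR^d$ of dimension $\le n$ embeds topologically into $M^d_n$}. The next proposition is of a known kind; see Luukkainen \cite{Luu} for sharper results on the Assouad dimension.

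\begin{proposition}\label{p:small}
Let $X\subset\IR^d$ be non-empty and compact. If $s=d$ or $\dim X<s<d$, then $X$ is homeomorphic to an $s$-small subset of $\IR^d$.
\end{proposition}

\begin{proof}
First let $s=d$, and assume that $X\subset(0,1)^d$. For each $i\le d$ we define intervals $I^i_w$, indexed by ternary words, starting with $I^i_\emptyset=[0,1]$. Cut $I^i_w$ into consecutive non-degenerate closed intervals $I^i_{w0},I^i_{w1},I^i_{w2}$, with $I^i_{w1}$ inside the middle third of $I^i_w$. We require that $\prod_iI^i_{w_i1}$ miss $\partial X$ whenever $|w_1|=\dots=|w_d|$. As $\partial X$ is closed and nowhere dense, this is achieved by treating the finitely many boxes of a given level in turn and shrinking their sides.

Let $h_i$ be the increasing homeomorphism of $[0,1]$ sending each $I^i_w$ onto the triadic interval with digits $w$. Then $h_1\times\dots\times h_d$ maps $\partial X$ into $M^d_{d-1}$, and $\ubd M^d_{d-1}\le\log_3(3^d-1)<d$.

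Now let $n=\dim X<s<d$. By \v Stan'ko's theorem it suffices to find a copy of $M^d_n$ in $\IR^d$ of upper box dimension $<s$. Given a small $\delta>0$, define intervals $I_w$ by repeatedly cutting $[0,1]$ in the proportions $\delta,1-2\delta,\delta$. Let $h$ be the increasing homeomorphism sending the triadic interval with digits $w$ onto $I_w$.

For $r\in(0,1)$, call $w$ {\em terminal} if it is a minimal word with $\diam I_w\le r$. A terminal word has $\diam I_w>\delta r$, so there are at most $(\delta r)^{-1}$ of them, and each has at most $a=1+\log r/\log\delta$ digits different from $1$. Consider the $d$ terminal words determined by the expansions of a point of $M^d_n$. Among any $n+1$ of these expansions, a digit different from $1$ occurs at every position. Hence at most $n$ of the terminal words are longer than $(n+1)a$. So the image of $M^d_n$ under $h\times\dots\times h$ is covered by at most $2^d(\delta r)^{-n}3^{d((n+1)a+1)}$ boxes with sides $\le r$. Its upper box dimension is at most $n+d(n+1)\log3/\log(1/\delta)$, which is less than $s$ for small $\delta$.
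\end{proof}

\section{Cantor sets with satellites}\label{s:sat}

Throughout this section we fix $d\ge1$, $s\in(0,d]$, $\e>0$, an integer $k\ge1$ and an even integer $b\ge2$. We put $Q=[-1,1]^d$. Our goal is the following result.

\begin{proposition}\label{p:model}
There are Cantor sets $Q\supset G_0\supset G_1\supset\dots\supset G_{k+1}$ with the following properties.
\begin{enumerate}
\item The set $G_0$ is the union of the images of $b^d+2$ maps $G_{k+1}\to G_0$ with Lipschitz constants $\le18\sqrt d\,(1+\e)\,b^{-d/s}$.
\item For every $t\le k$ and every $s$-small set $X$ with uncountably many degenerate components, there are a set $K\subset Q$ homeomorphic to $X$ and $(1+\e)$-Lipschitz surjections $G_t\to K$ and $K\to G_{t+1}$.
\end{enumerate}
\end{proposition}

Choose a positive $\eta\le\min\{b^{-d/s},\frac1{4\sqrt d}\}$ so small that
\begin{equation}\label{e:eta}
\max\Big\{1+8\eta,\ \frac{1+2\sqrt d\,\eta}{1-2\eta}\Big\}\le1+\e .
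\end{equation}
Let $T$ be the set of centers of the $b^d$ congruent cubes tiling $Q$, and let $A=T\cup\{\circ,\bullet\}$. The letters in $T$ are {\em regular}, and the other two are {\em special}. Let $\mathbf e$ be the first basis vector of $\IR^d$. For $\gamma\in[0,1)$ define self-maps of $Q$ by
$$S^\gamma_a(z)=a+\tfrac{1-\gamma}{b}z\ \ (a\in T),\qquad S^\gamma_\circ(z)=\tfrac\gamma b\eta^2z,\qquad S^\gamma_\bullet(z)=\tfrac\gamma b(\eta\mathbf e+\eta^2z).$$
Given a sequence $\gamma=(\gamma_j)_{j\ge1}$ in $[0,1)$ and a word $u$ of length $n$, put $S_u=S^{\gamma_1}_{u_1}\circ\dots\circ S^{\gamma_n}_{u_n}$ and $Q_u=S_u(Q)$. Let $\delta_u=\Lip(S_u)\gamma_{n+1}/b$. For $x\in A^\w$ let $\pi_\gamma(x)$ be the common point of the cubes $Q_u$, where $u$ runs over the prefixes of $x$.

Since $b$ is even, the regular subcubes of $Q$ avoid the origin. So, when all $\gamma_j$ are positive, we have the following estimates. The lower bounds hold in the sup-norm too.
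\begin{itemize}
\item[(G1)] The distance between two different cubes $Q_{ua}$, $Q_{ua'}$, not both special, is $\ge\delta_u/2$. So is the distance between any $Q_{ua}$ and the complement of $Q_u$.
\item[(G2)] We have $\dist(Q_{u\circ},Q_{u\bullet})\ge(1-2\eta)\eta\delta_u$ and $\diam(Q_{u\circ}\cup Q_{u\bullet})\le(1+2\sqrt d\,\eta)\eta\delta_u\le2\eta\delta_u$.
\end{itemize}

\begin{lemma}\label{l:compare}
Let $\gamma$ be a non-increasing sequence in $(0,1)$, let $0\le\gamma'_j\le\gamma_j$, and suppose that $\prod_j\frac{1-\gamma'_j}{1-\gamma_j}\le2$. Then $|\pi_{\gamma'}(x)-\pi_{\gamma'}(y)|\le18\sqrt d\,|\pi_\gamma(x)-\pi_\gamma(y)|$ for all $x,y\in A^\w$.
\end{lemma}

\begin{proof}
We prove the inequality for the sup-norm $\|\cdot\|$, with constant $18$. Passing from $\gamma$ to $\gamma'$ multiplies each $\Lip(S_u)$ by at most $2$. After removing the common prefix of $x$ and $y$, it therefore suffices to obtain the constant $9$ when $x_1\ne y_1$.

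For $z,z'\in Q$ we have $\|S_a^{\gamma_j}(z)-S_a^{\gamma'_j}(z')\|\le(\gamma_j+\|z-z'\|)/b$. Hence $\|\pi_\gamma-\pi_{\gamma'}\|\le\sum_j\gamma_jb^{-j}\le2\gamma_1/b$ everywhere. If $x_1$ or $y_1$ is regular, then $\|\pi_\gamma(x)-\pi_\gamma(y)\|\ge\gamma_1/(2b)$, and the claim follows from the triangle inequality. If both are special, then
$$\|\pi_{\gamma'}(x)-\pi_{\gamma'}(y)\|\le(1+2\eta)\eta\gamma_1/b\le3(1-2\eta)\eta\gamma_1/b\le3\|\pi_\gamma(x)-\pi_\gamma(y)\|.\qedhere$$
\end{proof}

From now on we use the sequence
$$\gamma_j=1-b^{1-d/s}\ \text{ if }s<d,\qquad\gamma_j=\tfrac1{4j^2}\ \text{ if }s=d,$$
and put $\pi=\pi_\gamma$ and $G=\pi(A^\w)$. In the second case $\prod_j(1-\gamma_j)\ge\frac12$. In both cases $\pi$ is an embedding and $\Lip(S^{\gamma_j}_a)\le b^{-d/s}$ for all $a$ and $j$. Lemma~\ref{l:compare} with $\gamma'_j=\gamma_{j+1}$ shows that the maps $g_a:G\to G$, $\pi(x)\mapsto\pi(ax)$, satisfy
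\begin{equation}\label{e:prefix}
\Lip(g_a)\le18\sqrt d\,b^{-d/s}\qquad(a\in A).
\end{equation}

We call the cubes $Q_{u\bullet}$ {\em satellites}. Modifying their content costs little.

\begin{lemma}\label{l:sat}
Let $Q_{u\bullet}$, $u\in U$, be pairwise disjoint satellites, and let $D\subset G\cup\bigcup_{u\in U}Q_{u\bullet}$. Suppose that $\varphi:D\to\IR^d$ is the identity outside these satellites, and maps each $D\cap Q_{u\bullet}$, $u\in U$, into $Q_{u\circ}\cup Q_{u\bullet}$ with Lipschitz constant $\le1$. Then $\Lip(\varphi)\le1+\e$.
\end{lemma}

\begin{proof}
Let $u\in U$, $x\in D\cap Q_{u\bullet}$ and $y\in D\setminus Q_{u\bullet}$. If $y\in Q_{u\circ}$, then $\varphi(y)\in Q_{u\circ}$, and (G2) gives $|\varphi(x)-\varphi(y)|\le\frac{1+2\sqrt d\eta}{1-2\eta}|x-y|$. Otherwise $y$ lies outside $Q_u$ or in a regular cube $Q_{ua}$, so (G1) and (G2) give $|\varphi(x)-x|\le4\eta|x-y|$.

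Now take two points of $D$ not lying in the same satellite. Either the first case applies to one ordering of the pair, or each of the two points is moved by at most $4\eta$ times their distance. We conclude by \eqref{e:eta}.
\end{proof}

For $s<d$, the next lemma is essentially a special case of a result of Balka and Keleti \cite[Corollary 1.7]{BK}. We also need the critical case $s=d$, where $Y$ may have interior points.

\begin{lemma}\label{l:cover}
For every $s$-small set $Y$ and every word $u$ there is a Lipschitz map $G\cap Q_u\to Y$ that maps $\pi(uT^\w)$ onto $Y$.
\end{lemma}

\begin{proof}
Replacing $\gamma$ by a tail, we may assume that $u$ is empty. We may also assume that $Y\subset(0,1)^d$. Choose $\sigma$ with $\ubd\partial Y<\sigma<s$, and $\mu\in(0,b^{-d/s})$ with $\mu^{-\sigma}<b^d$. There is $c>0$ such that $\delta_v\ge c\mu^{|v|}$ for all words $v$ made of regular letters.

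We build a tree of closed dyadic cubes, in which the cubes of level $n$ have side in $(\mu^n/2,\mu^n]$. The root is $[0,1]^d$. A node contained in $Y$ is a leaf. The children of any other node are its subcubes of the next level that meet $Y$. Leaves can occur only if $s=d$. Every node that is not a leaf meets $\partial Y$, so there are $O(\mu^{-\sigma n})$ nodes of level $n$. Thus for each node $B$ the number
$$W(B)=\sum_{B'}b^{-d(\operatorname{level}B'-\operatorname{level}B)},$$
where $B'$ runs over $B$ and its descendants, lies in $[1,\infty)$. The sum of $W$ over the children of $B$ equals $b^d(W(B)-1)\le b^d\lfloor W(B)\rfloor$.

Choose $j_0$ with $b^{dj_0}\ge W([0,1]^d)$. We assign nodes $\chi(v)$ to certain regular words $v$, so that each node $B$ of level $n$ is assigned to at least $\lfloor W(B)\rfloor$ words of length $j_0+n$. All regular words of length $\le j_0$ receive the root. Suppose that a node $B$ of level $n$ has been treated and is not a leaf. Take the words of length $j_0+n$ assigned to $B$, and distribute all their regular one-letter extensions among the children of $B$. The inequality above allows us to maintain the requirement.

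For $x\in A^\w$ define $\psi(x)\in Y$ as follows. If $\chi$ is defined on all prefixes of $x$, let $\psi(x)$ be the common point of the corresponding cubes. Otherwise let $v$ be the longest prefix on which $\chi$ is defined.
\begin{itemize}
\item If $\chi(v)$ is not a leaf, then the next letter of $x$ is special. We let $\psi(x)$ be a point of $Y\cap\chi(v)$ depending only on $v$.
\item If $\chi(v)$ is a leaf, we use the map $\pi_0$ given by the zero sequence. It sends both $vT^\w$ and $vA^\w$ onto one cube of side $2b^{-|v|}$. Let $H_v$ be the homothety of this cube onto $\chi(v)$, and put $\psi(x)=H_v(\pi_0(x))$. Here $\Lip(H_v)\le b^{j_0}$, because $\mu<1/b$.
\end{itemize}

A point of $Y$ lies either in a leaf or in nodes of all levels. In the first case it clearly belongs to $\psi(T^\w)$, and in the second it does so by K\"onig's lemma.

To see that $\psi\circ\pi^{-1}$ is Lipschitz, take $x\ne y$, and let $v$ be their longest common prefix on which $\chi$ is defined. If $\chi(v)$ is a leaf, apply Lemma~\ref{l:compare} with $\gamma'=0$. If it is not a leaf and both next letters are special, then $\psi(x)=\psi(y)$. In the remaining case (G1) gives $|\pi(x)-\pi(y)|\ge c\mu^{|v|}/2$, while $\psi(x)$ and $\psi(y)$ lie in the cube $\chi(v)$, whose side is at most $\mu^{|v|-j_0}$.
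\end{proof}

\begin{lemma}\label{l:decomp}
A compact metric space $X$ with uncountably many degenerate components contains a Cantor set $P$ of degenerate components such that $X\setminus P$ is the union of a finite or infinite sequence of disjoint non-empty clopen sets $Y_i\subset X$. If the sequence is infinite, then $\diam Y_i\to0$ and $\dist(Y_i,P)\to0$.
\end{lemma}

\begin{proof}
A point is a degenerate component if and only if it has arbitrarily small clopen neighborhoods. Such points form an uncountable $G_\delta$-set, which contains a Cantor set $P$. Put $\U_0=\{X\}$. For $j\ge1$ choose a finite disjoint family $\U_j$ of clopen sets of diameter $<1/j$, each meeting $P$, with $P\subset\bigcup\U_j\subset\bigcup\U_{j-1}$. The non-empty sets of the form $V\setminus\bigcup\U_{j+1}$ with $V\in\U_j$ are as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:model}]
Each prefix of a word that ends with $\bullet$ can be written uniquely as $v\circ^n\bullet$, where $v$ does not end with $\circ$. Call a finite or infinite word {\em $t$-legal} if, for each such prefix, either $v$ is empty or $n\ge(k+1)|v|+t$. Let $G_t$ be the image under $\pi$ of the set of $t$-legal infinite words. This set is closed, and a legal finite word can be continued by arbitrary regular letters. So $G_t$ is a Cantor set. If $u$ is $t$-legal, then the center $c_u=\pi(u\circ\circ\cdots)$ of $Q_u$ belongs to $G_t\cap Q_{u\circ}$.

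(1) Deleting the first letter of a $0$-legal word gives a $(k+1)$-legal word. Hence $G_0\subset\bigcup_{a\in A}g_a(G_{k+1})$. For each $0$-legal word $u$ such that $u\bullet$ is not $0$-legal, collapse $G\cap Q_{u\bullet}$ to $c_u$. By Lemma~\ref{l:sat} this defines a $(1+\e)$-Lipschitz retraction $r:G\to G_0$. By \eqref{e:prefix}, the restrictions of the maps $r\circ g_a$ to $G_{k+1}$ are as required.

(2) Let $U$ consist of the words $v\circ^{(k+1)|v|+t}$, where $v$ is non-empty, $(t+1)$-legal and does not end with $\circ$. These are the $(t+1)$-legal words $u$ for which $u\bullet$ is $t$-legal but not $(t+1)$-legal. So the satellites $Q_{u\bullet}$, $u\in U$, are pairwise disjoint, miss $G_{t+1}$ and cover $G_t\setminus G_{t+1}$. Moreover, $\pi(u{\bullet}T^\w)\subset G_t$ for $u\in U$. Every neighborhood of a point of $G_{t+1}$ contains infinitely many of these satellites.

Apply Lemma~\ref{l:decomp} to $X$. Fix a homeomorphism $\varphi:P\to G_{t+1}$ and points $p_i\in P$ nearest to $Y_i$. Choose distinct words $u_i\in U$ such that $Q_{u_i\bullet}$ lies in the $1/i$-neighborhood of $\varphi(p_i)$. By Lemma~\ref{l:cover} there are a small homothetic copy $Y_i'\subset Q_{u_i\bullet}$ of $Y_i$ and a $1$-Lipschitz surjection $\psi_i:G_t\cap Q_{u_i\bullet}\to Y_i'$. Put $K=G_{t+1}\cup\bigcup_iY'_i$. The map $\varphi$ and the homotheties $Y_i\to Y_i'$ form a continuous bijection $X\to K$, which is therefore a homeomorphism.

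Define $G_t\to K$ to be the identity on $G_{t+1}$, the map $\psi_i$ on $G_t\cap Q_{u_i\bullet}$, and the constant $c_u$ on $G_t\cap Q_{u\bullet}$ for the remaining $u\in U$. Define $K\to G_{t+1}$ to be the identity on $G_{t+1}$ and the constant $c_{u_i}$ on $Y'_i$. Both maps are surjective, and both are $(1+\e)$-Lipschitz by Lemma~\ref{l:sat}.
\end{proof}

\section{Recognizing Euclidean fractals by their degenerate components}\label{s:main}

In the following theorem, $m^{-1/0}$ is read as $0$.

\begin{theorem}\label{t:main}
Let $X\subset\IR^d$ be a compact set with uncountably many degenerate components. Let $m\ge2$ be an integer and let $m^{-1/\dim X}<\lambda<1$. Then there are a set $K\subset\IR^d$ homeomorphic to $X$ and $\lambda$-contracting maps $f_0,\dots,f_{m-1}:\IR^d\to\IR^d$ such that $K=\bigcup_if_i(K)$. The maps $f_i$ can be chosen constant on each component of $K$.
\end{theorem}

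\begin{proof}
We cut $X$ into finitely many clopen pieces, arranged in a tree, and place tiny copies of them at the points of a finite set. Each piece will cover its children. Many pieces far from the root will jointly cover the root.

\step{1}{Choosing the parameters}
If $\dim X=d$, put $s=d$. Otherwise choose $s\in(\dim X,d)$ with $\lambda>m^{-1/s}$. By Proposition~\ref{p:small} we may assume that $X$ is $s$-small. Choose $\e>0$ and then an integer $q\ge2$ such that
$$\lambda_0:=\lambda(1+\e)^{-2}>m^{-1/s}\quad\text{and}\quad\lambda_0^q\,m^{(q-1)/s}>1.$$
For an integer $l$ put $k=q(l+1)$ and $M=m^{(q-1)l}$, and let $b$ be the largest even integer with $b^d+2\le M$. For large $l$ we have $b^d\ge M/2$, and $\lambda_0^{-k}M^{-1/s}\to0$ as $l\to\infty$. So we can fix $l$ such that $b\ge2$ and
\begin{equation}\label{e:par}
18\sqrt d\,(1+\e)^3\,b^{-d/s}\lambda_0^{-k}\le\lambda.
\end{equation}
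Let $G_0,\dots,G_{k+1}$ be given by Proposition~\ref{p:model}.

\step{2}{A finite fractal in the line}
Let $E$ be the set of words of length $\le k$ over $\{0,\dots,m-1\}$ that do not contain $0^q$ and do not end with $0$. It includes the empty word. For any word $w$, let $\langle w\rangle$ be its longest prefix in $E$, and define $\phi_i:E\to E$ by $\phi_i(e)=\langle ie\rangle$.

Pad all words with infinitely many zeros. Then $\langle w\rangle$ arises from $w$ by changing to $0$ each letter that stands beyond position $k$ or after an occurrence of $0^q$. Hence, if $e$ and $e'$ agree in the first $j$ positions, then $\phi_i(e)$ and $\phi_i(e')$ agree in the first $j+1$.

Put $\delta=\lambda/(4m)$ and $p(e)=\sum_je_j\delta^j$. If $e$ and $e'$ first differ at position $j$, then $\delta^j/2\le|p(e)-p(e')|\le m\delta^j$. So $p$ is injective and
\begin{equation}\label{e:skel}
|p(\phi_i(e))-p(\phi_i(e'))|\le\tfrac\lambda2|p(e)-p(e')|.
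\end{equation}
Every non-empty word of $E$ has the form $ie=\phi_i(e)$ with $e\in E$. Also, $E$ contains the $M$ words $0^{q-1}1w_1\cdots w_l$ in which each $w_j$ has length $q$ and ends with $1$. These words have length $k$, and $\phi_0$ sends them to $\emptyset$. Choose a set $E_0$ of $b^d+2$ of them.

\step{3}{The pieces}
By Lemma~\ref{l:decomp}, $X$ can be partitioned into clopen sets $X_e$, $e\in E$, each having uncountably many degenerate components. Proposition~\ref{p:model}(2) gives copies $K_e\subset Q$ of $X_e$ and $(1+\e)$-Lipschitz surjections
$$h_e:G_{|e|}\to K_e,\qquad r_e:K_e\to G_{|e|+1}.$$
Let $\hat g_e:G_{k+1}\to G_0$, $e\in E_0$, be the maps from Proposition~\ref{p:model}(1). Define $f_{i,e}:K_e\to K_{\phi_i(e)}$ by
$$f_{i,e}=\begin{cases}
h_{ie}\circ r_e&\text{if }ie\in E,\\
h_\emptyset\circ\hat g_e\circ r_e&\text{if }i=0\text{ and }e\in E_0,\\
\text{a constant map}&\text{otherwise}.
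\end{cases}$$
Each $K_e$ is covered by the images of the maps $f_{i,e'}$ with $\phi_i(e')=e$. Each $f_{i,e}$ is constant on components, since it factors through a Cantor set.

\step{4}{Assembling the fractal}
For a small $\tau>0$ the sets $K'_e=p(e)\mathbf e+\tau\lambda_0^{|e|}K_e$ are pairwise disjoint, so their union $K$ is homeomorphic to $X$. The maps $f_{i,e}$ induce maps $f_i:K\to K$ whose images cover $K$.

On $K'_e$ the map $f_i$ has Lipschitz constant at most $(1+\e)^2\lambda_0=\lambda$ in the first case of the definition. In the second case its Lipschitz constant is at most $\lambda$ by \eqref{e:par}. For $x\in K'_e$ and $y\in K'_{e'}$ with $e\ne e'$, the inequality \eqref{e:skel} gives
$$\frac{|f_i(x)-f_i(y)|}{|x-y|}\le\frac{\frac\lambda2|p(e)-p(e')|+2\tau\sqrt d}{|p(e)-p(e')|-2\tau\sqrt d}\le\lambda,$$
provided that $\tau$ is small enough. So each $f_i$ is $\lambda$-contracting, and Kirszbraun's theorem extends it to $\IR^d$.
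\end{proof}

\begin{remark}\label{r:opt}
The theorem applies to the least $d$ for which $X$ embeds into $\IR^d$, and a single contraction has a one-point attractor. The range of $\lambda$ is optimal as well, even for arbitrary metrics. Indeed, let $n=\dim X\ge1$, and let $X$ be covered by its images under $m$ $\lambda$-contracting maps. Then for every $j$ it is covered by $m^j$ sets of diameter $\le\lambda^j\diam X$. Since $\HH^n(X)>0$, we get $\lambda\ge m^{-1/n}$. Equality forces $\HH^n(X)<\infty$. This is impossible for the disjoint union of the Cantor set $C$ and $C\times[0,1]^n$, which contains uncountably many disjoint $n$-cells.
\end{remark}

The hypothesis on components describes exactly the reach of maps that collapse components.

\begin{theorem}\label{t:char}
For a compact metrizable space $X$ of positive dimension, the following conditions are equivalent:
\begin{enumerate}
\item $X$ is finite-dimensional and has uncountably many degenerate components;
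\item $X$ is homeomorphic to a fractal in a Euclidean space with two maps, both constant on components;
\item $X$ is homeomorphic to a metric fractal all of whose maps are constant on components.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication $(1)\Ra(2)$ follows from the Menger--N\"obeling embedding theorem and Theorem~\ref{t:main}, and $(2)\Ra(3)$ is obvious. Let $(X,\F)$ be as in (3). The covers in Remark~\ref{r:opt} show that $h=\dim_HX$ is finite, and $1\le\dim X\le h$. Let $X_0$ be the union of the degenerate components.

Eilenberg's inequality \cite[2.10.25]{Fed} says that, for a Lipschitz self-map $f$ of $X$ and $\sigma\ge0$, the upper integral $\int^*\HH^1(f^{-1}(y))\,d\HH^\sigma(y)$ is at most a constant multiple of $\HH^{\sigma+1}(X)$. For $\sigma>h-1$ this measure vanishes. If $f\in\F$ and $y\in f(X\setminus X_0)$, then $f^{-1}(y)$ contains a non-degenerate continuum, so $\HH^1(f^{-1}(y))>0$. Hence $\dim_Hf(X\setminus X_0)\le h-1$ for all $f\in\F$. As $X=\bigcup_{f\in\F}f(X)$, it follows that $\dim_HX_0=h\ge1$. So $X_0$ is uncountable.
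\end{proof}

\begin{example}
The word ``degenerate'' cannot be omitted from Theorem~\ref{t:main}. Cook \cite{Cook} constructed a one-dimensional continuum $Y$ whose only non-constant continuous self-map is the identity. Let $C$ be the Cantor set, and suppose that $(C\times Y,\F)$ is a metric fractal for some compatible metric. The diameters of the components $\{c\}\times Y$ are bounded away from zero. So, for large $k$, no member of $\F^{\circ k}$ maps a component onto a component. All members of $\F^{\circ k}$ are then constant on components, contrary to Theorem~\ref{t:char}. Thus $C\times Y$ is not homeomorphic to any metric fractal.
\end{example}

\section{A metrization lemma and a mixing lemma}\label{s:two}

We now prepare the counterexample. The first lemma uses a standard remetrization; compare \cite{Kam} and \cite{BKNNS}. Let $\F$ be a finite family of continuous self-maps of a compact metrizable space $X$. Call a continuous function $h:X\to\IR$ {\em good} if there is a constant $C$ such that $\diam h(f(X))\le C2^{-k/4}$ for all $k\ge0$ and all $f\in\F^{\circ k}$.

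\begin{lemma}\label{l:metr}
If the good functions separate the points of $X$, then all members of $\F$ are contracting for some compatible metric on $X$.
\end{lemma}

\begin{proof}
Countably many good functions $h_1,h_2,\dots$ separate points, and after scaling we may assume that $C=1$ for each of them. Put $d_0(x,y)=\sum_j2^{-j}|h_j(x)-h_j(y)|$ and
$$d(x,y)=\sup_{k\ge0}\ \max_{f\in\F^{\circ k}}2^{k/8}d_0(f(x),f(y)).$$
The $k$-th term is continuous and at most $2^{-k/8}$. So $d$ is a continuous metric on a compact space, and hence is compatible. Each $f\in\F$ is $2^{-1/8}$-contracting for $d$.
\end{proof}

The second lemma provides a few maps that force doubling metrics to shrink a lot. It is proved by the counting argument commonly used for expanders. Let $N_n$ be a set of $4^n$ elements, and put $\ell_n=\lceil3\log_2n\rceil$. For a pseudometric $\rho$ on $N_n$ let
$$r(\rho)=\min\{\diam_\rho S:\ S\subset N_n,\ |S|>\tfrac12|N_n|\}.$$

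\begin{lemma}\label{l:mix}
There is $n_0\ge2$ such that for every $n\ge n_0$ there are $2^{\ell_n}$ self-maps of $N_n$, one of them the identity, with the following property. Let $D\ge2$ and $2D^3\le n$. If $\rho,\rho'$ are $D$-doubling pseudometrics on $N_n$ and all these maps are $1$-Lipschitz from $\rho$ to $\rho'$, then
$$r(\rho')\le2^{3-n/\log_2D}\,r(\rho).$$
\end{lemma}

\begin{proof}
Put $K=4^n$ and $B=2^n$. A {\em configuration} consists of disjoint, possibly empty, sets $S_1,\dots,S_B\subset N_n$ of total size $\ge K/2$, and two sets $A,A'\subset N_n$ of size $\ge K/n$. There are at most $(B+1)^K4^K\le2^{(n+3)K}$ configurations. We say that a map $\pi$ {\em links} a configuration if some $\pi(S_j)$ meets both $A$ and $A'$.

If $\pi$ does not link it, then some union of sets $S_j$, of size $\ge K/4$, is mapped into the complement of $A$ or into the complement of $A'$. For a uniformly random map and large $n$, this has probability at most
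$$2^{B+1}(1-1/n)^{K/4}\le e^{-K/(5n)}.$$
For large $n$ we also have $2^{\ell_n}-1>5n(n+3)$. So, with positive probability, every configuration is linked by at least one of $2^{\ell_n}-1$ independent random maps. Fix such maps and add the identity.

Let $\rho,\rho'$ be as in the statement, and assume that $r'=r(\rho')>0$. A set realizing $r'$ is covered by $D^3$ sets of $\rho'$-diameter $\le r'/8$. One of them, say $A$, has at least $K/(2D^3)\ge K/n$ elements. The closed $r'/4$-neighborhood of $A$ has diameter $<r'$, so its complement $A'$ has at least $K/2$ elements.

Put $j=\lfloor n/\log_2D\rfloor$. A set realizing $r(\rho)$ splits into at most $D^j\le B$ sets of $\rho$-diameter $\le2^{-j}r(\rho)$. The resulting configuration is linked by one of our maps. Hence $r'/4\le2^{-j}r(\rho)$.
\end{proof}

\section{A metric fractal that is not homeomorphic to a Euclidean fractal}\label{s:counter}

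\begin{theorem}\label{t:counter}
There is a one-dimensional metric fractal $X$, with countably many components, that is not homeomorphic to any metric fractal with the doubling property. In particular, $X$ is not homeomorphic to a fractal in any Euclidean space.
\end{theorem}

The dimension is the least possible, since zero-dimensional metric fractals are homeomorphic to fractals in the line \cite[Theorem 7.2]{BNS}.

\begin{proof}
The plan is as follows. We take a system of maps that applies Lemma~\ref{l:mix} $n$ times and then spreads the result along an interval. In a doubling metric this would force the length of the interval to be almost zero. To make every fractal structure on $X$ contain enough of this system, we attach spirals that can be covered only in a prescribed way. Spirals distinguished by their oscillations go back to Waraszkiewicz \cite{War}.

Put $I=[0,1]$ and $\IT=\IR/\IZ$. Define self-maps of $I$ by $\tau_0(x)=\tau_2(x)=x/2$ and $\tau_1(x)=(x+1)/2$. For a word $u$ of length $j$ put $\tau_u=\tau_{u_1}\circ\dots\circ\tau_{u_j}$. A {\em dyadic interval} is a set of the form $\tau_u(I)$.

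\step{1}{A graph of maps}
For $n\ge n_0$ put $k_n=2n\ell_n$. Let $V_n$ be the star with $4^n$ legs of length $1$, endowed with the path metric. We identify its set of leaves with $N_n$. Index the maps of Lemma~\ref{l:mix} as $\pi_{n,u}$, $u\in\{0,2\}^{\ell_n}$, and extend them to self-maps of $V_n$ that send legs isometrically onto legs.

We define a directed graph $\Gamma$ with root $o_0$. Each vertex $v$ carries a space $D_v$ and a {\em position map} $p_v:D_v\to I$. Each edge $e$ from $v$ to $v'$ carries a label in $\{0,1,2\}$ and a map $\pi_e:D_v\to D_{v'}$. There are four kinds of vertices.
\begin{itemize}
\item[(a)] The vertices $o_n$, $n\in\w$, have $D_v=I$ and $p_v=0$. An edge with label $0$ and the identity map leads from $o_n$ to $o_{n+1}$. For $n\ge n_0$, an edge with label $2$ leads from $o_n$ to $(n,0,\emptyset)$. Its map $I\to V_n$ runs out and back along every leg, with constant speed $2\cdot4^n$.
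\item[(b)] The vertices $(n,j,u)$, where $n\ge n_0$, $0\le j<n$ and $u\in\{0,2\}^{<\ell_n}$, have $D_v=V_n$ and $p_v=0$. For each $i\in\{0,2\}$ there is an outgoing edge with label $i$. If $|u|<\ell_n-1$, it leads to $(n,j,ui)$ and carries the identity. Otherwise it leads to $(n,j+1,\emptyset)$ and carries $\pi_{n,ui}$.
\item[(c)] The vertices $(n,n,u)$, where $n\ge n_0$ and $u\in\{0,1\}^{<k_n}$, have $D_v=V_n$ and $p_v=\tau_u(0)$. For each $i\in\{0,1\}$ there is an outgoing edge with label $i$. If $|u|<k_n-1$, it leads to $(n,n,iu)$ and carries the identity. Otherwise it leads to $z_n$. Its map then sends a fixed half of the legs affinely onto the left half of $\tau_{iu}(I)$, the other legs onto the right half, and the center to the midpoint.
\item[(d)] The vertices $z_n$, $n\ge n_0$, have $D_v=I$, $p_v=\id$, and no outgoing edges.
\end{itemize}

For a path $w$ in $\Gamma$, let $\pi_w$ be the composition of its maps. It is finite-to-one. All paths from the root to a vertex $v$ have the same length $|v|$, and only finitely many vertices have a given value of $|v|$. If $v$ is not of kind (d), then $\pi_w$ is surjective for some path $w$ from the root to $v$. The images of the maps $\pi_w$ for paths from the root to $z_n$ cover $I$.

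An edge $e$ from $v$ to $v'$ with label $i$ satisfies $p_{v'}\pi_e=\tau_ip_v$, unless $v'=z_n$ for some $n$. In that case the two sides differ by at most $2^{-k_n}$. Finally, $|z_n|=n+1+n\ell_n+k_n\le2k_n$, and every path $w$ from the root to $z_n$ satisfies
\begin{equation}\label{e:lipw}
\Lip(\pi_w)\le4^n2^{-k_n}\le2^{-k_n/2}\le2^{-|w|/4}.
\end{equation}

\step{2}{Spirals and cells}
Define continuous $1$-periodic maps $c:\IR\to\IT$ and $\sigma:\IR\to I$ by
$$c(x)=\min\{2x,1\}\bmod1,\qquad\sigma(x)=\max\{0,1-|4x-3|\}\qquad(x\in I).$$
A {\em marker} is a pair $\mu=(w,s)$, where $w$ is a path from the root and $s\in\{0,1\}^{|w|}$. We say that $\mu$ {\em lies over} $w$ and ends where $w$ does. We write $\nu\preceq\mu$ if both coordinates of $\nu$ are initial segments of those of $\mu$. Fix a sequence $(J_i,\mu_i)_{i\ge2}$ in which every pair consisting of a dyadic interval and a marker occurs infinitely often.

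For a marker $\mu$, let $\theta_\mu:[0,\infty)\to[0,\infty)$ be the following path of unit speed. It starts at $0$ and moves to the right, apart from {\em detours}. There is one detour for each $i$ with $\mu\preceq\mu_i$: on first reaching the right end of $i!+J_i$, the path runs $i$ times back and forth along this interval.

If $\nu\preceq\mu$, then every detour of $\theta_\mu$ is also a detour of $\theta_\nu$. Folding the additional detours of $\theta_\nu$ gives a $1$-Lipschitz surjection $\phi_{\nu\mu}$ of $[0,\infty)$ onto itself, tending to infinity, with $\theta_\mu\circ\phi_{\nu\mu}=\theta_\nu$.

Let $M_v$ be the finite set of markers ending at $v$, and let $(\mathbf e_\mu)$ be the standard basis of $\IR^{M_v}$. For $\mu=(w,s)\in M_v$ define a loop and a ray in $\IT\times D_v\times\IR^{M_v}$ by
\begin{align*}
\beta_\mu(x)=\beta_w(x)&=\big(c(x),\ \pi_w\sigma(x),\ 0\big),&&x\in\IR,\\
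\xi_\mu(t)&=\big(c(\theta_\mu(t)),\ \pi_w\sigma(\theta_\mu(t)),\ e^{-t}\mathbf e_\mu\big),&&t\ge0.
\end{align*}
The map $\beta_\mu$ is not constant on any interval. The map $\xi_\mu$ is an embedding, and its image $L_\mu$ has closure $L_\mu\cup\beta_\mu(\IR)$. The compact set $Z_v=\bigcup_{\mu\in M_v}\overline{L_\mu}$ is called a {\em cell}. It contains $\{0\}\times D_v\times\{0\}$, which we identify with $D_v$. The rays $L_\mu$ are pairwise disjoint and open in $Z_v$.

\step{3}{The space $X$ and its self-maps}
The space $X$ is the disjoint union of two compact metrizable spaces $Z$ and $R$.

Let $Z$ consist of all the cells and a copy $I_Z$ of $I$. Define $p:Z\to I$ to be the identity on $I_Z$, and $p_v$ of the second coordinate on $Z_v$. The cells are clopen, and a sequence leaving every finite union of cells converges to $x\in I_Z$ if and only if its $p$-values tend to $x$. Formally, $Z$ is the union of the graph of $p$ over $\bigsqcup_vZ_v$ and the set $I\times\{\infty\}$, in the product of $I$ with the one-point compactification of $\bigsqcup_vZ_v$.

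For $i\in\{0,1,2\}$ and $a\in\{0,1\}$ define $F_{i,a}:Z\to Z$ as follows. Suppose that an edge $e$ with label $i$ leaves $v$. For $\nu=(w,s)\in M_v$ and $\mu=(we,sa)$ put
$$F_{i,a}(\beta_\nu(x))=\beta_\mu(x),\qquad F_{i,a}(\xi_\nu(t))=\xi_\mu(\phi_{\nu\mu}(t)).$$
On the first two coordinates this map acts as $\id\times\pi_e$, so it is well defined and continuous on $Z_v$. On the remaining cells and on $I_Z$, let $F_{i,a}=\tau_i\circ p$, with values in $I_Z$. The relations between the position maps in Step~1 show that $F_{i,a}$ is continuous on $Z$. These six maps cover $Z\setminus Z_{o_0}$.

Let $\Lambda$ be the discrete set of pairs $(J,j)$, where $J$ is a dyadic interval and $j\in\w$. The {\em weight} of $(J,j)$ is $j-\log_2\diam J$. Let $R\subset I\times(\Lambda\cup\{\infty\})$ consist of $I_R=I\times\{\infty\}$ and the clopen {\em arcs} $J\times\{(J,j)\}$, where $\Lambda\cup\{\infty\}$ is the one-point compactification.

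For each $i\in\{0,1\}$ we take three self-maps of $R$, all acting as $\tau_i$ on the first coordinate. On the second coordinate:
\begin{itemize}
\item the first sends $(J,j)$ to $(\tau_i(J),j)$ and fixes $\infty$;
\item the second sends an index of weight $j$ to $(I,j+1)$ and fixes $\infty$;
\item the third is constant, with value $(I,0)$.
\end{itemize}
These six continuous maps cover $R$. For a composition $r$ of $j$ of them we have:
\begin{itemize}
\item[(R)] the first coordinates of $r(R)$ lie in an interval of length $2^{-j}$, and $r(R)$ either lies in one arc or misses all arcs of weight $<j$.
\end{itemize}

It remains to cover $Z_{o_0}=\overline{L_\emptyset}$, where $\emptyset$ is the empty marker. Cut $[0,\infty)$ into a locally finite sequence of segments, each mapped by $\theta_\emptyset$ isometrically onto an integer translate $n+J$ of a dyadic interval $J$. Assign to these segments distinct arcs $J\times\{(J,j)\}$ with the matching $J$. On such an arc put $H(x,(J,j))=\xi_\emptyset(t)$, where $t$ is the point of the segment with $\theta_\emptyset(t)=n+x$. Elsewhere on $R$ put $H(x,\iota)=\beta_\emptyset(x)$. The first two coordinates of $H(x,\iota)$ are always $c(x)$ and $\sigma(x)$. It follows that $H:R\to Z_{o_0}$ is a continuous surjection.

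Each of our thirteen maps is defined on $R$ or on $Z$. Extend it to the other part of $X$ by a constant value taken from its image. This gives a family $\F$ of continuous self-maps with $X=\bigcup_{f\in\F}f(X)$. The space $X$ has countably many components. It is a countable union of arcs, so $\dim X=1$.

\step{4}{The space $X$ is a metric fractal}
If $f\in\F^{\circ k}$, $k\ge1$, is not constant, then $f(X)$ is one of the sets
$$r(R),\qquad F(Z),\qquad FHr(R).$$
Here $r$ is a composition of self-maps of $R$, the map $F$ is a composition of maps $F_{i,a}$, and the total number of factors is $k$. We list good functions, each extended by zero to the rest of $X$.

By (R), the indicator of $R$, the indicators of the arcs, and the first coordinate on $R$ are good.

Next we check that $p$ is good. Let $F$ have $j$ factors, and let $\tau$ be the corresponding composition of maps $\tau_i$. As the factors of $F$ are applied to a point $y\in Z$, the point moves along edges of $\Gamma$ until it possibly falls into $I_Z$. We have $pF(y)=\tau p(y)$ unless it enters some cell $Z_{z_n}$. This happens at most once, at a step $j'\le|z_n|\le2k_n$, and then
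$$|pF(y)-\tau p(y)|\le2^{-k_n-(j-j')}\le2^{-j/2}.$$
So $\diam pF(Z)\le3\cdot2^{-j/2}$. Furthermore, $pFH(x,\iota)$ depends only on $x$. It is either constant or equal to $\tau'\pi_w\sigma(x)$, where $w$ is a path from the root to some $z_n$, and $\tau'$ is a composition of $j-|w|$ maps $\tau_i$. By \eqref{e:lipw} its Lipschitz constant is at most $4\cdot2^{-j/4}$. Together with (R), this shows that $p$ is good.

Finally, fix $v$, and let $h$ be one of the following:
\begin{itemize}
\item a Lipschitz function of the first two coordinates on $Z_v$;
\item a function on a ray $L_\mu\subset Z_v$ such that $h\circ\xi_\mu$ is Lipschitz and has compact support.
\end{itemize}
If $F$ has more than $|v|$ factors, then $hF=0$. For each of the finitely many other $F$, the function $hFH$ is a Lipschitz function of $x$ alone in the first case. In the second case it is Lipschitz on each arc and vanishes outside finitely many arcs. By (R), $h$ is good.

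These functions separate the points of $X$. By Lemma~\ref{l:metr}, $(X,\F)$ is a metric fractal for some compatible metric.

\step{5}{Rigidity of the spirals}
Now let $\rho$ be any compatible metric on $X$, and let $\G$ be any finite family of $\rho$-contracting maps with $X=\bigcup_{g\in\G}g(X)$. Call a vertex $v$ {\em exceptional} if $Z_v$ meets $g(I_Z\cup I_R)$ for some $g\in\G$. The cells are clopen, so there are at most $2|\G|$ exceptional vertices.

\begin{lemma}\label{l:rigid}
If a marker $\mu$ ends at a non-exceptional vertex $v$, then there are $g\in\G$ and a marker $\nu\preceq\mu$, $\nu\ne\mu$, such that $g(L_\nu)\subset L_\mu$ and $g\circ\beta_\nu=\beta_\mu$.
\end{lemma}

\begin{proof}
The open ray $L_\mu$ is a path component of $X$. Indeed, a path leaving it would have to run to infinity along the ray, and its $\IT$-coordinate would wind infinitely many times, contrary to continuity.

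For each $g\in\G$ the compact set $g^{-1}(Z_v)$ misses $I_Z\cup I_R$, so it lies in finitely many arcs and cells. Hence $L_\mu$ is covered by finitely many images of arcs, loops and rays. Each such image lies in $L_\mu$ or misses it, and the compact ones cover only a bounded part of the ray. Thus there are $g$ and $\nu$ with $g\circ\xi_\nu=\xi_\mu\circ\phi$, where $\phi:[0,\infty)\to[0,\infty)$ is continuous and unbounded.

The compact set $g(\overline{L_\nu})$ is not contained in $L_\mu$, so the loop $g(\beta_\nu(\IR))$ misses $L_\mu$. Consequently $\phi(t)\to\infty$, and
\begin{equation}\label{e:shadow}
\rho\big(g\beta_\nu(\theta_\nu(t)),\ \beta_\mu(\theta_\mu(\phi(t)))\big)\to0\qquad(t\to\infty).
\end{equation}
Let $\kappa\in\IZ$ be the degree of the $\IT$-coordinate of the loop $g\beta_\nu$ in $Z_v$. The $\IT$-coordinate of $\beta_\mu$ has degree $1$. Lifting the $\IT$-coordinates in \eqref{e:shadow} to $\IR$, we get
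\begin{equation}\label{e:clock}
\theta_\mu(\phi(t))=\kappa\,\theta_\nu(t)+O(1).
\end{equation}
Both $\theta_\mu(\phi(t))$ and $\theta_\nu(t)$ tend to $+\infty$, so $\kappa\ge1$.

Fix a dyadic interval $J$, and let $i\to\infty$ through the indices with $(J_i,\mu_i)=(J,\mu)$. Let $P_i$ be a segment that $\phi$ maps onto the time interval of the $i$-th detour of $\theta_\mu$, endpoints to endpoints. Then $\min P_i\to\infty$. On $P_i$ the path $\beta_\mu\theta_\mu\phi$ passes at least $i$ times between two fixed distinct points of $\beta_\mu(J)$. By \eqref{e:shadow} and the uniform continuity of $g\beta_\nu\theta_\nu$, the length of $P_i$ tends to infinity.

On the other hand, \eqref{e:clock} gives $\theta_\nu=i!/\kappa+O(1)$ on $P_i$. For large $i$, this range of values misses $j!+I$ for every $j\ne i$. Outside its detours, $\theta_\nu$ spends only a bounded time in this range. So $\theta_\nu$ does make the $i$-th detour, which means that $\nu\preceq\mu_i=\mu$. Moreover, for large $i$ the segment $P_i$ contains a full pass of $\theta_\nu$ along $i!+J$. During this pass $\theta_\mu\phi$ stays in $i!+J$. Letting $i\to\infty$ in \eqref{e:shadow}, we obtain $g\beta_\nu(J)\subset\beta_\mu(J)$.

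As $J$ was arbitrary, $g\circ\beta_\nu=\beta_\mu$. A contraction cannot fix two points, so $\nu\ne\mu$.
\end{proof}

\step{6}{Making the maps of $\Gamma$ non-expanding}
Fix an integer $t\ge1$ with $2^t\ge|\G|$. Let $w$ be a path of length $k\ge t$ from the root to a non-exceptional vertex. Lemma~\ref{l:rigid} assigns a pair $(g,\nu)$ to each of the $2^k$ markers over $w$. These pairs are distinct, because the rays are disjoint. There are only $2^{k-t}-1$ markers over initial segments of $w$ of length $<k-t$, and $|\G|(2^{k-t}-1)<2^k$. So there is an initial segment $w'$ of $w$ with $k-t\le|w'|<k$ such that $g\beta_{w'}=\beta_w$ for some $g\in\G$. In particular,
\begin{equation}\label{e:back}
\rho(\beta_w(x),\beta_w(x'))\le\rho(\beta_{w'}(x),\beta_{w'}(x'))\quad\text{for all }x,x'\in\IR.
\end{equation}

For each vertex $v$ define a metric on $D_v$ by
$$\rho_v(y,y')=\max_u\rho(\pi_u(y),\pi_u(y')),$$
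where $u$ runs over the paths of length $<t$ starting at $v$, including the empty path. Let $\Gamma_n$ consist of $z_n$ and the vertices $(n,j,u)$, $0\le j\le n$. For large $n$ it contains no exceptional vertex. We claim that then, for every edge $e$ from a vertex $v\in\Gamma_n$ to a vertex $v'$, the map $\pi_e$ is $1$-Lipschitz from $\rho_v$ to $\rho_{v'}$.

Let $y,y'\in D_v$. Choose a path $w$ from the root to $v$ with $\pi_w$ surjective, and points $x,x'\in[\frac12,1]$ with $\beta_w(x)=y$ and $\beta_w(x')=y'$. Then $\beta_{wu}(x)=\pi_u(y)$ and $\beta_{wu}(x')=\pi_u(y')$ for every path $u$ from $v$. Let $u$ be a path of length $<t$ from $v'$. We have to show that
$$\rho(\pi_{eu}(y),\pi_{eu}(y'))\le\rho_v(y,y').$$
If $|eu|<t$, this holds by definition. If $|eu|=t$, apply \eqref{e:back} to the path $weu$. It bounds the left-hand side by $\rho(\pi_{u'}(y),\pi_{u'}(y'))$ for a proper initial segment $u'$ of $eu$. This proves the claim.

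\step{7}{The metric $\rho$ is not doubling}
Suppose that $\rho$ is $D_0$-doubling, with $D_0\ge2$. Each $\rho_v$ is the maximum of at most $2^t$ pullbacks of $\rho$. Intersecting the corresponding covers, we see that all the metrics $\rho_v$ are $D$-doubling with $D=D_0^{2^t}$.

Let $n$ be large, and let $\rho^j$ be the restriction of $\rho_{(n,j,\emptyset)}$ to $N_n$, for $0\le j\le n$. By Step~6, all the maps $\pi_{n,u}$ are $1$-Lipschitz from $\rho^j$ to $\rho^{j+1}$. Applying Lemma~\ref{l:mix} $n$ times gives
$$r(\rho^n)\le2^{3n-n^2/\log_2D}\diam_\rho X.$$
A set containing more than half of the leaves meets both halves chosen in (c). So there are leaves $a,a'$ in different halves with $\rho^n(a,a')\le r(\rho^n)$. The $2^{k_n}$ paths from $(n,n,\emptyset)$ to $z_n$ send $\{a,a'\}$ to the endpoints of all the dyadic intervals of length $2^{-k_n}$ in $D_{z_n}=I$. Let $0_n$ and $1_n$ be the endpoints of $D_{z_n}$. Step~6 and the triangle inequality yield
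$$\rho(0_n,1_n)\le2^{k_n+3n-n^2/\log_2D}\diam_\rho X.$$
Since $k_n=O(n\log n)$, the right-hand side tends to $0$. But $0_n$ and $1_n$ converge to the two different endpoints of $I_Z$. This contradiction completes the proof.
\end{proof}

\section{Some Open Problems}

Our results do not amount to a topological characterization of all Euclidean fractals. The proof of Theorem~\ref{t:counter} depends on spirals, which cannot serve the same purpose in a locally connected space. So it leaves the connected case open.

\begin{problem}
Is every connected metric fractal homeomorphic to a fractal in a Euclidean space?
\end{problem}

The proof also uses the doubling property in an essential way, and says nothing about infinite-dimensional targets. The next question is a topological version of \cite[Problem 9.1]{BNS}.

\begin{problem}
Is every metric fractal, and in particular the space of Theorem~\ref{t:counter}, homeomorphic to the attractor of finitely many contractions of $\ell_2$?
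\end{problem}

\begin{thebibliography}{99}

\bibitem{BK} R.~Balka, T.~Keleti, {\em Lipschitz images and dimensions}, arXiv:2308.02639.

\bibitem{BKNNS} T.~Banakh, W.~Kubi\'s, N.~Novosad, M.~Nowak, F.~Strobin, {\em Contractive function systems, their attractors and metrization}, Topol. Methods Nonlinear Anal. {\bf 46} (2015), 1029--1066.

\bibitem{BNS0} T.~Banakh, M.~Nowak, F.~Strobin, {\em Detecting topological and Banach fractals among zero-dimensional spaces}, Topology Appl. {\bf 196} (2015), 22--30.

\bibitem{BNS} T.~Banakh, M.~Nowak, F.~Strobin, {\em Embedding fractals in Banach, Hilbert or Euclidean spaces}, J. Fractal Geom. {\bf 7} (2020), 351--386; numbering as in arXiv:1806.08075.

\bibitem{Cook} H.~Cook, {\em Continua which admit only the identity mapping onto non-degenerate subcontinua}, Fund. Math. {\bf 60} (1967), 241--249.

\bibitem{DS} E.~D'Aniello, T.~H.~Steele, {\em Attractors for iterated function systems}, J. Fractal Geom. {\bf 3} (2016), 95--117.

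\bibitem{DH} P.~F.~Duvall, L.~S.~Husch, {\em Attractors of iterated function systems}, Proc. Amer. Math. Soc. {\bf 116} (1992), 279--284.

\bibitem{Fed} H.~Federer, {\em Geometric Measure Theory}, Springer, 1969.

\bibitem{HW} W.~Hurewicz, H.~Wallman, {\em Dimension Theory}, Princeton Univ. Press, 1941.

\bibitem{Kam} A.~Kameyama, {\em Distances on topological self-similar sets and the kneading determinants}, J. Math. Kyoto Univ. {\bf 40} (2000), 601--672.

\bibitem{Luu} J.~Luukkainen, {\em Assouad dimension: antifractal metrization, porous sets, and homogeneous measures}, J. Korean Math. Soc. {\bf 35} (1998), 23--76.

\bibitem{St1} M.~A.~\v Stan'ko, {\em Solution of Menger's problem in the class of compacta}, Dokl. Akad. Nauk SSSR {\bf 201} (1971), 1299--1302.

\bibitem{St2} M.~A.~\v Stan'ko, {\em Approximation of compacta in $E^n$ in codimension greater than two}, Math. USSR-Sb. {\bf 19} (1973), 615--626.

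\bibitem{War} Z.~Waraszkiewicz, {\em Une famille ind\'enombrable de continus plans dont aucun n'est l'image continue d'un autre}, Fund. Math. {\bf 18} (1932), 118--137.

\end{thebibliography}

\end{document}
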